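\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Affine functions and parallelograms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the theorem of Hitzelberger and Lytchak
on metric spaces whose points are separated by affine functions. An
induction on a square grid replaces the Finsler geometry and the almost
everywhere differentiation of the earlier proofs.
\end{abstract}

\maketitle

\section{Introduction}

A real function on a geodesic metric space is called affine if it is affine
along every geodesic of constant speed. A typical space carries no such
functions besides the constants. At the opposite extreme are the spaces on
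which affine functions separate points, meaning that any two distinct points
are given different values by some affine function. Hitzelberger and Lytchak
determined all of them \cite[Theorem 1.1]{HL}:

\begin{thm}\label{main}
The points of a geodesic metric space $X$ are separated by affine functions
if and only if $X$ is isometric to a convex subset of a strictly convex
normed space.
\end{thm}

No continuity is required of the functions, and $X$ need not be complete or
of finite dimension. The aim of this note is to prove the theorem using
little more than the triangle inequality.

To include norms that are not strictly convex, one singles out a family of
geodesics. A bicombing $\Gamma$ on a metric space $X$ is a choice, for all
$x,y\in X$, of a constant speed geodesic $\gamma_{xy}:[0,1]\to X$ from $x$
to $y$. (In \cite{HL} the choice is also assumed to be compatible with
reversal and with restriction. We will not need this.) A map $F$ from $X$ to
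a real vector space is $\Gamma$-affine if
$$F(\gamma_{xy}(t))=(1-t)F(x)+tF(y)$$
for all $x,y\in X$ and $t\in[0,1]$. Our proof covers the general form of the
result as well \cite[Theorem 1.3]{HL}:

\begin{thm}\label{general}
For a metric space $X$ with a bicombing $\Gamma$, the following conditions
are equivalent:
\begin{enumerate}
\item $X$ has a $\Gamma$-affine isometric embedding into a Banach space;
\item the points of $X$ are separated by $\Gamma$-affine real functions;
\item $X$ has a $\Gamma$-affine injection into a Banach space.
\end{enumerate}
\end{thm}

The difficulty in both theorems is to show that a metric on a convex set
comes from a norm if all linear intervals are constant speed geodesics. In
\cite{HL} this is reduced to open subsets of $\R^n$, where arguments of Ohta
\cite{Oh} show that the metric is given by a continuous Finsler structure.
This structure is then proved to be constant by means of Busemann functions,
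first variation formulas and the theorems of Rademacher and Fubini. The
simplest argument we know of is Lytchak's later one \cite[Theorem 1.5]{Ly},
which applies more generally to affine images of Riemannian manifolds. It
avoids Busemann functions, but it still needs finite dimension, the
continuous Finsler structure, and the theorems of Rademacher and Fubini.

Elementary proofs are known under additional assumptions. If the convex set
is all of $\R^n$, one can send auxiliary points to infinity, see
\cite[Theorem 4.4]{PT}. Capraro and Fritz \cite[Lemma 8]{CF} treat arbitrary
convex sets, but assume that a homothety of ratio $\lambda\in[0,1]$ centered
in the set is $\lambda$-Lipschitz. Rieffel \cite[Theorem 9.7]{Ri} has a
related criterion. In our situation such an estimate is not available at the
outset.

As in \cite{CF}, we show that opposite sides of a parallelogram have equal
length. We start from the fact that a side is no longer than the mean of the
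two diagonals. This is the flat case of an inequality used in
\cite[Section 3]{Ly}, where it is differentiated. The new point is to
iterate it instead. The iteration never leaves the parallelogram, so
dimension, interior points and regularity play no role.

After fixing notation in Section \ref{prelim}, we derive Theorem \ref{main}
from Theorem \ref{general} in Section \ref{easy} and dispose of two
implications in the latter. Section \ref{reduction} reduces the remaining one
to the statement about parallelograms. These steps are routine and broadly
follow \cite{HL} and \cite{CF}; we include the proofs. The new argument is
in Section \ref{last}.

\section{Preliminaries}\label{prelim}

\subsection{Convex sets}
Vector spaces are real, and convexity is meant in the linear sense. We write
$[x,y]$ for the linear interval $t\mapsto(1-t)x+ty$, $0\le t\le1$, and for
its image. For a convex set $C$ containing $0$, put
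$$H(C)=\{\lambda(x-y):\ \lambda>0,\ x,y\in C\}.$$
For any $v,w\in H(C)$ there are $a,b,c\in C$ and $\rho>0$ with
\begin{equation}\label{three}
v=\rho(a-b),\qquad w=\rho(b-c),\qquad v+w=\rho(a-c).
\end{equation}
Indeed, if $v=\lambda(x-y)$ and $w=\mu(x'-y')$, take $\rho=\lambda+\mu$ and
$$a=\frac{\lambda x+\mu x'}{\rho},\qquad
b=\frac{\lambda y+\mu x'}{\rho},\qquad
c=\frac{\lambda y+\mu y'}{\rho}.$$
Thus $H(C)$ is closed under addition. It contains $C$ and is closed under
scalar multiplication, so it is the linear span of $C$.

\subsection{Geodesics and norms}
Metric spaces are assumed to be non-empty. From now on, a geodesic is a
curve $\gamma:[0,1]\to X$ such that
$$d(\gamma(s),\gamma(t))=|s-t|\,d(\gamma(0),\gamma(1))
\qquad\text{for all } s,t\in[0,1].$$
If $X$ is geodesic and $d(a,c)=d(a,b)+d(b,c)$, then concatenation yields a
geodesic from $a$ to $c$ through $b$.

Linear intervals in a normed space are geodesics. A norm is strictly convex
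if $\|v+w\|=\|v\|+\|w\|$ holds only for linearly dependent $v,w$. For such a
norm there are no other geodesics. To see this, let $\gamma$ be a geodesic
from $x$ to $y\ne x$ and let $z=\gamma(t)$. Then
$\|y-x\|=\|z-x\|+\|y-z\|$, so $z$ lies on the line through $x$ and $y$. Its
distances to $x$ and $y$ now force $z=(1-t)x+ty$.

\section{Simple implications}\label{easy}

\subsection{Strict convexity}
We deduce Theorem \ref{main} from Theorem \ref{general}. In a convex subset
of a strictly convex normed space all geodesics are linear intervals. Hence
linear functionals restrict to affine functions, and these separate points.

Conversely, let affine functions separate the points of a geodesic space
$X$. If $\gamma$ is a geodesic from $x$ to $y$, then
$f(\gamma(t))=(1-t)f(x)+tf(y)$ for every affine $f$, so $\gamma(t)$ is
determined by $x$, $y$ and $t$. Thus geodesics in $X$ are unique. They form
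a bicombing $\Gamma$ that satisfies (2) of Theorem \ref{general}. Since the
image of a $\Gamma$-affine map is convex, (1) lets us identify $X$ with a
convex subset $C$ of a Banach space. After a translation we have $0\in C$.

It remains to see that the norm is strictly convex on $H(C)$. Let
$v,w\in H(C)$ satisfy $\|v+w\|=\|v\|+\|w\|$, and choose $a,b,c\in C$ as in
\eqref{three}. Then $d(a,c)=d(a,b)+d(b,c)$, so $b$ lies on a geodesic of $C$
from $a$ to $c$. By uniqueness this geodesic is $[a,c]$. Therefore $v$ and
$w$ are linearly dependent.

\subsection{Linear functionals}
In Theorem \ref{general} the implication $(1)\to(3)$ is trivial. For
$(3)\to(2)$, compose the given injection with the linear functionals of the
Banach space. The resulting functions are $\Gamma$-affine and separate
points.

\section{Reduction to parallelograms}\label{reduction}

We turn to the implication $(2)\to(1)$ of Theorem \ref{general}.

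\subsection{The evaluation map}
Let $A$ be the set of all $\Gamma$-affine real functions on $X$ and fix
$o\in X$. As in \cite{LS,HL}, consider the map
$$E:X\to\R^A,\qquad E(x)=\bigl(f(x)-f(o)\bigr)_{f\in A}.$$
It is $\Gamma$-affine by definition and injective by (2). Its image $C$ is
therefore a convex set containing $0$. If we transfer the metric from $X$ to
$C$, then every linear interval $[E(x),E(y)]=E\circ\gamma_{xy}$ is a
geodesic. Thus (1) follows from the next lemma, the Banach space being the
completion of $H(C)$.

\begin{lem}\label{norm}
Let $C$ be a convex set containing $0$, and let $d$ be a metric on $C$ for
which all linear intervals are geodesics. Then $d$ is induced by a norm on
$H(C)$.
\end{lem}

\subsection{The norm}
Assume for the moment that, for all $x,y,x',y'\in C$,
\begin{equation}\label{par}
x-y=x'-y'\quad\Longrightarrow\quad d(x,y)=d(x',y').
\end{equation}
For $\lambda>0$ and $x,y\in C$ we set
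$$\|\lambda(x-y)\|=\lambda\,d(x,y).$$
To see that this is well defined, let $\lambda(x-y)=\mu(x'-y')$ with
$0<\mu\le\lambda$. The point $z=y'+\frac{\mu}{\lambda}(x'-y')$ lies on
$[y',x']$ and satisfies $z-y'=x-y$. Hence \eqref{par} gives
$d(x,y)=d(z,y')=\frac{\mu}{\lambda}\,d(x',y')$, as required.

The function $\|\cdot\|$ is positively homogeneous and even, is positive
away from $0$, and induces $d$. Finally, \eqref{three} gives
$$\|v+w\|=\rho\,d(a,c)\le\rho\,d(a,b)+\rho\,d(b,c)=\|v\|+\|w\|.$$
So Lemma \ref{norm} follows from \eqref{par}.

\section{The last step}\label{last}

Let $C$ and $d$ be as in Lemma \ref{norm}. Since the two pairs of points can
be interchanged, \eqref{par} is a consequence of the following lemma.

\begin{lem}\label{key}
If $x,y,x',y'\in C$ and $x-y=x'-y'$, then $d(x,y)\le d(x',y')$.
\end{lem}

\begin{proof}
Fix an integer $n\ge1$ and put $u=(x'-x)/n=(y'-y)/n$. For $0\le i,j\le n$
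set
$$x_i=x+iu\in[x,x'],\qquad y_j=y+ju\in[y,y'],\qquad D(i,j)=d(x_i,y_j).$$
If $i,j<n$, the intervals $[x_i,y_{j+1}]$ and $[x_{i+1},y_j]$ have the same
midpoint $m$. Both are geodesics, so
\begin{equation}\label{mean}
D(i,j)\le d(x_i,m)+d(m,y_j)=\frac{D(i,j+1)+D(i+1,j)}{2}.
\end{equation}
We compare $D$ with the non-negative function
$$q(i,j)=(i-j)^2+(n-i)+(n-j),$$
which satisfies
\begin{equation}\label{harm}
q(i,j)=\frac{q(i,j+1)+q(i+1,j)}{2}.
\end{equation}
With $L=\max\{d(x,x'),d(y,y')\}$, we claim that
\begin{equation}\label{claim}
D(i,j)\le d(x',y')+\frac{L}{n}\sqrt{q(i,j)}
\qquad\text{for all } 0\le i,j\le n.
\end{equation}
For $i=n$ this is the triangle inequality
$d(x',y_j)\le d(x',y')+d(y',y_j)$, because $d(y',y_j)\le\frac{L}{n}(n-j)$
and $n-j\le\sqrt{q(n,j)}$. The case $j=n$ is symmetric. For $i,j<n$ we use
downward induction on $i+j$. By \eqref{mean} and the inductive hypothesis,
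$$D(i,j)\le d(x',y')+\frac{L}{n}\cdot
\frac{\sqrt{q(i,j+1)}+\sqrt{q(i+1,j)}}{2}.$$
By \eqref{harm} and the concavity of the square root, the last fraction is at
most $\sqrt{q(i,j)}$. This proves \eqref{claim}.

For $i=j=0$ the claim reads $d(x,y)\le d(x',y')+L\sqrt{2/n}$. Now let
$n\to\infty$.
\end{proof}

Theorems \ref{main} and \ref{general} are proved.

\begin{rem}
The function $q$ is borrowed from the classical variance estimate for coin
tossing. Start with the pair $(x,y)$ and let a fair coin decide, at each
step, which of the two points advances by $u$. By \eqref{mean}, their
expected distance does not decrease. When the first of them reaches its
destination $x'$ or $y'$, the other lags behind by at most $\sqrt{2n}$ steps
on average, and each step has length at most $L/n$.
\end{rem}

\begin{rem}
No single finite configuration in the plane of the parallelogram would
suffice to prove Lemma \ref{key}. Let $S$ be a finite subset of the Euclidean
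plane containing the vertices $x,y,y',x'$ of a non-degenerate parallelogram.
Multiply by $1+\varepsilon$ all distances between points of $S$ on the line
through $x$ and $y$. For small $\varepsilon>0$ the result is a metric $d$ on
$S$, since non-collinear triples satisfy strict triangle inequalities. On
every line $d$ is proportional to the Euclidean metric, and yet
$d(x,y)>d(x',y')$.
\end{rem}

\end{document}
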